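\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\inv}{^{-1}}
\newcommand{\hyp}{\mathcal{H}}

\begin{document}

\title[Positive cone languages]{Positive cone languages in acylindrically hyperbolic groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Su's theorem that no quasi-geodesic regular language represents a positive cone of a finitely generated acylindrically hyperbolic group. The proof works directly with an acylindrical action, and the only theorem about such actions that it quotes is the existence of two independent loxodromic elements. It also needs less than the quasi-geodesic hypothesis: it is enough that every positive element has one accepted representative of linear length.
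\end{abstract}

\maketitle

\section{Introduction}

A left order on a group is determined by its positive cone, the set of elements above the identity. One can measure how complicated the order is by asking which machines accept a set of words representing this cone. The simplest machines are finite state automata, and their languages are called \emph{regular}. This paper gives a new proof of the following obstruction to regularity.

\begin{theorem}[Su {\cite[Theorem 1.4]{Su}}]\label{main}
Let $G$ be a finitely generated acylindrically hyperbolic group. Then no quasi-geodesic positive cone language for $G$ is regular.
\end{theorem}

Calegari \cite[Question 8.7]{Calegari} treated geodesic languages for hyperbolic $3$-manifold groups, by means of a free subgroup. Hermiller and \v{S}uni\'c \cite{HS} showed that free products have no regular positive cone at all. Su's proof, which is also the one presented in \cite[Section 10.3.3]{Toolbox}, reduces Theorem \ref{main} to their result in three steps. The work of Dahmani, Guirardel and Osin \cite{DGO} provides a hyperbolically embedded copy of $F_2$. A theorem of Sisto \cite{Sisto} shows that this subgroup is Morse. A language-convexity criterion, proved with automata for fellow-travelling words, then transfers regularity to the subgroup. For hyperbolic groups, Alonso, Antol\'in, Brum and Rivas \cite{AABR} later gave a geometric proof.

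We use none of these results. We take high powers of two independent loxodromic elements and apply the pigeonhole principle: once along a word, to see that it passes near a prescribed ray, and once across words, to find two that can be spliced into an accepted word for a non-positive element. Since only the total length of a word is involved, we obtain a stronger statement.

\begin{theorem}\label{linear}
Let $G$ be an acylindrically hyperbolic group with finite generating set $X = X\inv$, and let $L \subseteq X^*$ be a regular language representing a positive cone $P$ of $G$. Then there is no constant $\Lambda$ such that every $g \in P$ has a representative in $L$ of length at most $\Lambda |g|_X$.
\end{theorem}

Several ideas below come from earlier work. Choosing a positive element among two conjugates $g\inv t^{\pm 1} g$, and completing a prefix by a fixed suffix, are the devices of \cite{HS}. The ray in Lemma \ref{ray} is that of \cite[Proposition 2.2]{AABR}, applied to a subgroup, and the plan of following it with positive elements is the one used there for hyperbolic groups. Proposition \ref{middle} is a form of the \emph{middle recurrence} of Dru\c{t}u, Mozes and Sapir \cite{DMS} (see also \cite{ADT}), and its counting argument is modelled on Sisto's \cite[Sections 3 and 4]{Sisto}. Two changes make the proof short. We count crossings of nested half-spaces instead of visits to balls, so no projections or detour estimates are needed. We also never build a language for the subgroup, so one close passage per word suffices and the Morse property is not needed.

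Section \ref{background} collects definitions and fixes the constants. Section \ref{geometry} contains the geometry, and involves neither orders nor automata. Both theorems are proved in Section \ref{proof}.

\section{Background}\label{background}

Throughout, $X = X\inv$ is a finite generating set of $G$. For a word $w \in X^*$, we write $|w|$ for its length, $w_i$ for its prefix of length $i$, and $\bar w$ for the element it represents. The word length of $g \in G$ is $|g|_X$.

\subsection{Positive cones and their languages}
A \emph{positive cone} is a subsemigroup $P \subseteq G$ with $G = P \sqcup P\inv \sqcup \{1\}$. Declaring $g \prec h$ when $g\inv h \in P$ gives a total order invariant under left multiplication. A language $L \subseteq X^*$ \emph{represents} $P$ if $\{\bar w : w \in L\} = P$.

\begin{definition}[Quasi-geodesic positive cone language]
This is a language $L$ representing a positive cone, for which there are $\lambda \geq 1$ and $\epsilon \geq 0$ such that each word of $L$ labels a $(\lambda,\epsilon)$-quasi-geodesic in the Cayley graph. In particular,
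\begin{equation}\label{qg}
|w|/\lambda - \epsilon \leq |\bar w|_X \qquad \text{for all } w \in L.
\end{equation}
\end{definition}

A language $L$ is \emph{regular} if a deterministic finite state automaton accepts it. We use one property of such an automaton, which is immediate from its definition: if $uv \in L$, and $u'$ leads from the initial state to the same state as $u$, then $u'v \in L$.

\subsection{Acylindrically hyperbolic groups}
In a metric space $(\hyp,d)$, the \emph{Gromov product} is
\[
(x|y)_p = \tfrac12\big(d(x,p) + d(y,p) - d(x,y)\big).
\]
If $\hyp$ is hyperbolic, there is $\delta \geq 0$ such that, for all $p,q,x,y \in \hyp$,
\begin{equation}\label{gromov}
(x|y)_p \geq \min\{(x|q)_p, (q|y)_p\} - \delta;
\end{equation}
see \cite[III.H.1.22]{BH}. Written out in distances, this says
\begin{equation}\label{four}
d(p,q) + d(x,y) \leq \max\{d(x,p) + d(q,y),\ d(x,q) + d(p,y)\} + 2\delta.
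\end{equation}

An isometric action of $G$ on $\hyp$ is \emph{acylindrical} if for each $\eta > 0$ there are $R$ and $N$ such that, whenever $d(x,y) \geq R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $\eta$. The group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. We fix such an action and a base point $o \in \hyp$.

\begin{theorem}[Osin {\cite[Theorem 1.1]{Osin}}]\label{osin}
A group with a non-elementary acylindrical action on a hyperbolic space contains two independent loxodromic elements $f_1, f_2$. In particular, the four sequences $(f_1^{\pm n}o)_{n \geq 1}$ and $(f_2^{\pm n}o)_{n \geq 1}$ converge to four distinct points of the Gromov boundary.
\end{theorem}

\subsection{A choice of two elements}\label{choice}
Since the four limits are distinct, there is $C \geq 0$ such that $(x_n|y_n)_o \leq C$ for all $n$, whenever $(x_n)$ and $(y_n)$ are two different sequences among the four. Put
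\[
K = C + 2\delta, \qquad \eta = 2K + 2\delta + 1,
\]
and let $R$ be the acylindricity constant for $\eta$. Choose $n$ so large that $a = f_1^n$ and $b = f_2^n$ move $o$ by more than $\max\{2K,R\}$. Then the four-element set $S = \{a, a\inv, b, b\inv\}$ has the following properties, for all distinct $s,t \in S$.
\begin{enumerate}
\item[(S1)] $d(o,so) > 2K$.
\item[(S2)] $(so|to)_o \leq K - 2\delta$.
\item[(S3)] Only finitely many elements of $G$ move both $o$ and $so$ by at most $\eta$.
\end{enumerate}
As usual, a word over $S$ is \emph{reduced} if no letter is followed by its inverse.

\section{Short Words Pass Near the Middle of a Reduced Word}\label{geometry}

In this section we compare two words for the same element, one over $S$ and one over $X$. Given a reduced word $t_1 \dots t_m$ over $S$, we write $p_k = t_1 \cdots t_k \in G$, with $p_0 = 1$.

\begin{proposition}\label{middle}
For every $M \geq 0$ there is a finite set $B \subseteq G$ with the following property. Let $t_1 \dots t_m$ be a reduced word over $S$, let $n \geq 1$ be an integer with $2n < m$, and let $w \in X^*$ satisfy $\bar w = p_m$ and $|w| \leq Mn$. Then $w$ has a prefix $u$ such that $\bar u c = p_k$ for some $c \in B$ and some $k$ with $n \leq k < 2n$.
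\end{proposition}

The proof rests on two lemmas. The first is the usual ping-pong argument, and uses only hyperbolicity.

\begin{lemma}\label{halfspaces}
Let $t_1 \dots t_m$ be a reduced word over $S$, and define the half-spaces
\[
W_k = \{x \in \hyp : d(x,p_k o) \leq d(x,p_{k-1}o)\}, \qquad 1 \leq k \leq m.
\]
Then $W_1 \supseteq \dots \supseteq W_m$, and for $1 \leq k < m$ we have
\begin{equation}\label{cross}
(x|y)_{p_k o} \leq K \qquad \text{whenever } x \notin W_k \text{ and } y \in W_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $p^-, p, p^+$ for $p_{k-1}o, p_k o, p_{k+1}o$, and let $x \notin W_k$ and $y \in W_{k+1}$. Since $d(x,p) > d(x,p^-)$ and $d(y,p) \geq d(y,p^+)$, property (S1) gives
\[
(p^-|x)_p \geq \tfrac12 d(p^-,p) > K, \qquad (y|p^+)_p \geq \tfrac12 d(p,p^+) > K.
\]
On the other hand, two applications of \eqref{gromov}, followed by (S2), give
\[
\min\{(p^-|x)_p,\ (x|y)_p,\ (y|p^+)_p\} \leq (p^-|p^+)_p + 2\delta = (t_k\inv o \,|\, t_{k+1}o)_o + 2\delta \leq K.
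\]
This proves \eqref{cross}. A point $y \in W_{k+1}$ has $(y|y)_p = d(y,p) \geq (y|p^+)_p > K$, so it lies in $W_k$, since otherwise \eqref{cross} would apply with $x = y$.
\end{proof}

The second lemma is where acylindricity enters.

\begin{lemma}\label{finite}
For each $z \in G$ and $s \in S$, the following set is finite:
\[
B(z,s) = \{c \in G : (o|zo)_{co} \leq K \text{ and } (o|zo)_{cso} \leq K\}.
\]
\end{lemma}

\begin{proof}
The set $I = \{p \in \hyp : (o|zo)_p \leq K\}$ consists of the points with
\[
d(o,p) + d(p,zo) \leq d(o,zo) + 2K.
\]
Hence the integer $\nu(p) = \lfloor d(o,p) \rfloor$ takes finitely many values on $I$. If $p,q \in I$ and $\nu(p) = \nu(q)$, then \eqref{four} gives
\[
d(p,q) + d(o,zo) \leq \big(d(o,zo) + 2K + 1\big) + 2\delta,
\]
that is, $d(p,q) \leq \eta$. Sort the elements $c \in B(z,s)$ into finitely many classes according to the pair $(\nu(co), \nu(cso))$. If $c$ and $c'$ are in the same class, then $c\inv c'$ moves both $o$ and $so$ by at most $\eta$. By (S3), each class is finite.
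\end{proof}

\begin{proof}[Proof of Proposition \ref{middle}]
Let $B$ be the union of the sets $B(z,s)$ with $s \in S$ and $|z|_X \leq 2M+1$. It is finite by Lemma \ref{finite}.

We have $o \notin W_1$ and $\bar w o \in W_m$, and the half-spaces are nested. So for each $k$ there is a least index $i_k$ with $\bar w_{i_k} o \in W_k$, and $1 \leq i_1 \leq \dots \leq i_m \leq |w|$. Since
\[
\sum_{k=n}^{2n-1} (i_{k+2} - i_k) = i_{2n} + i_{2n+1} - i_n - i_{n+1} \leq 2|w| \leq 2Mn,
\]
some $k$ with $n \leq k < 2n$ has $i_{k+2} - i_k \leq 2M$. Let $u$ be the prefix of $w$ of length $i_k - 1$, and let $z = \bar u\inv \bar w_{i_{k+2}}$, so that $|z|_X \leq 2M+1$.

The point $x = \bar u o$ lies outside $W_k$, hence outside $W_{k+1}$. The point $y = \bar u z o$ lies in $W_{k+2}$, hence in $W_{k+1}$. By \eqref{cross}, both $(x|y)_{p_k o}$ and $(x|y)_{p_{k+1}o}$ are at most $K$. Translating by $\bar u\inv$, we find that $c = \bar u\inv p_k$ belongs to $B(z,t_{k+1}) \subseteq B$.
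\end{proof}

\section{No Regular Positive Cone Language Has Linear Length}\label{proof}

We now bring in a positive cone $P$ and its order $\prec$. Let $g_0 = 1$, and for $k \geq 1$ let $g_k = s_k g_{k-1}$ be the largest of the four elements $s g_{k-1}$ with $s \in S$.

\begin{lemma}\label{ray}
The sequence $(g_k)$ is strictly increasing, each word $s_k \dots s_1$ is reduced, and every product $h$ of at most $k$ elements of $S$ satisfies $h \preceq g_k$.
\end{lemma}

\begin{proof}
For any $g \in G$, either $g \prec ag$, or else $ag \prec g$ and so $g \prec a\inv g$. Thus $g_{k-1} \prec g_k$. In particular $g_{k+1} \neq g_{k-1}$, so $s_{k+1} \neq s_k\inv$. The last claim follows by induction, since $h \preceq g_{k-1}$ implies $sh \preceq s g_{k-1} \preceq g_k$ for every $s \in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose that such a constant $\Lambda$ exists, and fix an automaton accepting $L$. For each $n \geq 1$, choose $t \in S \setminus \{s_{2n}, s_{2n}\inv\}$. The elements $g_{2n}\inv t^{\pm 1} g_{2n}$ are non-trivial and mutually inverse. After replacing $t$ by $t\inv$ if necessary, we therefore have
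\[
h_n := g_{2n}\inv\, t\, g_{2n} = s_1\inv \cdots s_{2n}\inv \; t \; s_{2n} \cdots s_1 \in P.
\]
The word on the right is reduced and has length $4n+1$. For $k \leq 2n$, its prefix of length $k$ represents $g_k\inv$.

By assumption, $h_n$ has a representative in $L$ of length at most $Mn$, where $M = 5\Lambda \max_{s \in S}|s|_X$. Let $B$ be the finite set which Proposition \ref{middle} provides for $M$. We may then factor this representative as $u^{(n)} v^{(n)}$, where
\[
\overline{u^{(n)}} = g_{k_n}\inv c_n\inv \quad\text{and hence}\quad \overline{v^{(n)}} = c_n g_{k_n} h_n, \qquad \text{with } c_n \in B \text{ and } n \leq k_n < 2n.
\]

There are finitely many possibilities for $c_n$, and for the state to which $u^{(n)}$ leads. So both are constant on an infinite set of indices. Take $n$ and $n'$ in this set with $n' \geq 6n$. The automaton accepts $u^{(n')} v^{(n)}$, and since $c_{n'} = c_n$, this word represents $g_{k_{n'}}\inv g_{k_n} h_n$. This element is therefore positive, which means that
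\[
g_{k_{n'}} \prec g_{k_n} h_n.
\]
But $g_{k_n}h_n$ is a product of $k_n + 4n + 1 \leq 6n \leq k_{n'}$ elements of $S$. This contradicts Lemma \ref{ray}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be a quasi-geodesic positive cone language. Each $w \in L$ represents a non-trivial element, so \eqref{qg} gives $|w| \leq \lambda(1+\epsilon)|\bar w|_X$. By Theorem \ref{linear}, $L$ is not regular.
\end{proof}

\end{document}
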